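\documentclass[12pt]{amsart}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\def\CO{\mathbb C}
\def\RE{\mathbb R}
\def\p{\par\noindent}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\H{\mathscr H}
\def\Sol{\mathscr S}

\title[An Elementary Construction for a Moving Point Interaction]
{An Elementary Construction of the Propagator for a Moving Point
Interaction in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Point interactions, Galilei boosts,
unitary propagators.}

\begin{abstract}
We give a short proof of Posilicano's theorem on the unitary evolution
generated by a point interaction moving along a curve in $\RE^3$. It rests
on the Leibniz rule and the spectral theorem, and uses neither a resolvent
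formula nor any existence theorem for nonautonomous equations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ are the scalar
product (antilinear in the first variable) and the norm of $L^2(\RE^3)$, and
$H^{\pm1}(\RE^3)$ are the Sobolev spaces. The Hamiltonian $H_{\alpha,y}$ of a
point interaction of strength $\alpha\in\RE$ placed at $y\in\RE^3$ is a
self-adjoint extension of $-\Delta$ on $C_0^\infty(\RE^3\setminus\{y\})$.
Put
$$
\Gamma:=\alpha+\frac{\sqrt\lambda}{4\pi}\,,\qquad
\G(x):=\frac{e^{-\sqrt\lambda\,|x|}}{4\pi|x|}\,,
$$
where $\lambda>0$ is fixed and so large that $\Gamma>0$. All we need to know
about $H_{\alpha,y}$ is the following description, which can serve as its
definition (see \cite{AGHH}, Section I.1.1, and \cite{T}).

\begin{theorem}\label{static}
$H_{\alpha,y}$ is the self-adjoint operator associated with the closed form
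$F_{\alpha,y}$ given by
$$
D(F_y):=\{\psi=\psi_\lambda+q_\psi\,\G(\cdot-y)\,:\,
\psi_\lambda\in H^1(\RE^3),\ q_\psi\in\CO\}\,,
$$
$$
(F_{\alpha,y}+\lambda)(\psi,\phi):=
\langle\nabla\psi_\lambda,\nabla\phi_\lambda\rangle_2
+\lambda\langle\psi_\lambda,\phi_\lambda\rangle_2
+\Gamma\,\bar q_\psi q_\phi\,.
$$
\end{theorem}

Now let the centre travel along a curve $y:\RE\to\RE^3$, and write
$H_{\alpha,y}(t)$, $F_{\alpha,y}(t)$, $D(F_y(t))$ for the objects attached to
the point $y(t)$. The Schr\"odinger equation is understood in the weak sense
\begin{equation}\label{weak}
\left(i\,\frac{d\psi}{dt}(t),\phi\right)_t=F_{\alpha,y}(t)(\psi(t),\phi)
\qquad\text{for all }\phi\in D(F_y(t))\,,
\end{equation}
where $(\cdot,\cdot)_t$ is the pairing of $D(F_y(t))^*$ with $D(F_y(t))$ that
extends the $L^2$ scalar product. The difficulty is that the form domain
moves with the centre. Dell'Antonio, Figari and Teta \cite{DFT} reduced
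\eqref{weak} to a Volterra equation for the charge $q_{\psi(t)}$. For one
centre their result reads as follows.

\begin{theorem}
If $y\in C^3(\RE;\RE^3)$, then \eqref{weak} has exactly one solution for
each datum $\psi(s)\in C_0^\infty(\RE^3\setminus\{y(s)\})$, and the maps
$\psi(s)\mapsto\psi(t)$ extend to a unitary propagator.
\end{theorem}

They conjectured that the evolution acts continuously between the form
domains. Posilicano \cite{P} proved this for $C^2$ curves, and found
invariant operator domains for $C^3$ curves. His result is
Theorem \ref{main} below. His proof has three parts. First he passes to the
frame of the centre, where $-\Delta$ becomes $-\Delta+iv\cdot\nabla$ with
$v=\dot y$. Then he constructs the point perturbations of this operator by a
Kre\u\i n-type resolvent formula and computes their forms by mollification,
finding a domain independent of $v$. Finally he applies the $C^1$ and $C^2$
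versions of Kisy\'nski's theorem \cite{K}. We know of no other proof. (See
\cite{BLP1} for an account of Kisy\'nski's theory, and \cite{NZ} for moving
point interactions on the line.)

We keep the first part and do without the other two. The starting point is
the identity
$$
(F_{\alpha,0}+\lambda)(u,u)=\|\D u\|_2^2+\Gamma|q_u|^2\,,\qquad
\D u:=\G\,\nabla(u/\G)\,.
$$
Since $\D$ obeys the Leibniz rule, a Galilei boost by $v$ just replaces $\D$
by $\D-iv/2$, as for a free particle. So uniform motion is solved by the
group $e^{-itH_{\alpha,0}}$. When the velocity jumps from $v$ to $v'$, the
triangle inequality shows that the energy norm of a unit vector changes by at
most $|v-v'|/2$. The evolutions with piecewise constant velocity are
therefore bounded in energy, and they converge. For the operator domains we
apply the boost only near the centre. What is left of the perturbation then
maps the form domain into $L^2$, and a difference quotient ends the proof.

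The individual devices are not new. The moving frame and the form $Q_v$
used below come from \cite{P}. Writing a point interaction through
$\nabla(u/\G)$ is the ground state representation of \cite{AHS}. Freezing the
generator on short intervals, and gaining regularity from difference
quotients in time, go back to Kato \cite{Ka1,Ka2}. Abstract comparison
estimates akin to \eqref{cauchy} are in \cite{BLP2}. Continuity is deduced
from weak continuity and an energy estimate as in \cite{St}, and
transformations localized near a moving singularity were used for the Dirac
equation in \cite{KY}. No result of these papers is used in the proof.

One point of the statement needs interpretation. The ordinary difference
quotients of a solution have, in general, different right and left limits in
$D(F_y(t))^*$. In \cite{P} the derivative is assigned a value by
mollification. We obtain the same value as the limit of the symmetric
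difference quotients (see Remark \ref{derivative}).

\section{The point interaction in a uniformly moving frame}

Put $A:=H_{\alpha,0}$ and $F:=F_{\alpha,0}$. Let $\H_+$ be the Hilbert space
$D(F_0)$ with $\|u\|_+^2:=(F+\lambda)(u,u)$, and let
$\H_-\supset L^2(\RE^3)$ be its dual, with norm $\|\cdot\|_-$ and pairing
$(\cdot,\cdot)$ extending $\langle\cdot,\cdot\rangle_2$. As usual, $A$ extends
to a bounded map $\H_+\to\H_-$ by $(Au,w):=F(u,w)$, and $u\in D(A)$ exactly
when $Au\in L^2$. We set
$$
\Sol:=C(\RE;\H_+)\cap C^1(\RE;\H_-)\,,
$$
and denote by $C_b^1$ the space of $C^1$ functions on $\RE^3$ which are
bounded together with their gradient. On $\RE^3\setminus\{0\}$ define
$$
\D u:=\G\,\nabla(u/\G)=\nabla u+b\,u\,,\qquad
b(x):=\Big(\sqrt\lambda+\frac1{|x|}\Big)\frac{x}{|x|}\,.
$$

\begin{lemma}\label{leibniz}
If $u,w\in\H_+$, then $\D u,\D w\in L^2(\RE^3;\CO^3)$ and
\begin{equation}\label{factor}
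(F+\lambda)(u,w)=\langle\D u,\D w\rangle_2+\Gamma\,\bar q_uq_w\,.
\end{equation}
If $m\in C_b^1$, then $mu\in\H_+$ and
\begin{equation}\label{product}
\D(mu)=m\,\D u+u\,\nabla m\,,\qquad q_{mu}=m(0)\,q_u\,.
\end{equation}
Hence multiplication by $m$ is bounded on $\H_+$, and by duality on $\H_-$,
with norm at most $C\|m\|_{C_b^1}$.
\end{lemma}

\begin{proof}
One has $|b|^2-\operatorname{div}b=\lambda$. So, for
$f\in C_0^\infty(\RE^3\setminus\{0\})$, integration by parts gives
$\|\D f\|_2^2=\|\nabla f\|_2^2+\lambda\|f\|_2^2$. Such functions are dense in
$H^1(\RE^3)$, so the equality holds there too. Since $\D\G=0$, we have
$\D u=\D u_\lambda$, and \eqref{factor} follows by polarization. Next,
$$
mu=\big[\,mu_\lambda+q_u(m-m(0))\,\G\,\big]+m(0)\,q_u\,\G\,.
$$
The bracket is in $H^1(\RE^3)$, because
$|m(x)-m(0)|\le\|\nabla m\|_\infty|x|$ and $|x|\,\nabla\G\in L^2$. This and the
Leibniz rule give \eqref{product}.
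\end{proof}

For a bounded real vector field $a$, consider the Hermitian form on $\H_+$
\begin{align*}
Q_a(u,w):=&\ \tfrac12\langle ia\cdot\D u,w\rangle_2
+\tfrac12\langle u,ia\cdot\D w\rangle_2\\
=&\ \frac i2\int_{\RE^3\setminus\{0\}}a\cdot(\bar u\,\nabla w-w\,\nabla\bar u)\,dx\,.
\end{align*}
It is the form of an operator $P_a:\H_+\to\H_-$ of norm at most
$C\|a\|_\infty$. If $a\in C_b^1$, then
\begin{equation}\label{parts}
P_au=ia\cdot\nabla u+\tfrac i2(\operatorname{div}a)\,u\qquad
\text{if $u\in H^1(\RE^3)$, or if $a=0$ near $0$.}
\end{equation}
Indeed, integrate by parts for $u\in C_0^\infty(\RE^3\setminus\{0\})$ and use
density. In the second case, first cut $u$ off near $0$. Since
$Q_a(\G,\G)=0$, for a constant vector $v$ we get the form used in \cite{P}:
\begin{equation}\label{Qv}
Q_v(u,w)=\langle iv\cdot\nabla u_\lambda,w\rangle_2
+\bar q_u\langle\G,iv\cdot\nabla w_\lambda\rangle_2\,.
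\end{equation}

Let $\theta$ be a real $C^1$ function with bounded gradient. By
\eqref{product}, $\D(e^{-i\theta}u)=e^{-i\theta}(\D-i\nabla\theta)u$.
Inserting this in \eqref{factor} and expanding, we obtain
\begin{equation}\label{gauge}
e^{i\theta}Ae^{-i\theta}=A+2P_{\nabla\theta}+|\nabla\theta|^2
\qquad\text{as maps }\H_+\to\H_-\,.
\end{equation}
For $v\in\RE^3$ put
$$
A_v:=A+P_v\,,\qquad V_vu(x):=e^{iv\cdot x/2}u(x)\,,\qquad
N_v(u):=\|V_v^{-1}u\|_+\,.
$$
Each $N_v$ is a Hilbert norm on $\H_+$ equivalent to $N_0=\|\cdot\|_+$.

\begin{lemma}\label{boost}
One has $A_v=V_v(A-|v|^2/4)V_v^{-1}$. Thus $A_v$ is self-adjoint on
$$
D(A_v):=\{u\in\H_+\,:\,A_vu\in L^2\}=V_vD(A)\,.
$$
For $u_0\in\H_+$ the curve $u(t)=e^{-itA_v}u_0$ lies in $\Sol$, solves
$i\dot u=A_vu$, and keeps $N_v(u(t))$ constant. Moreover
\begin{equation}\label{jump}
|N_v(u)-N_{v'}(u)|\le\tfrac12\,|v-v'|\,\|u\|_2\,,\qquad u\in\H_+\,.
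\end{equation}
\end{lemma}

\begin{proof}
The first formula is \eqref{gauge} with $\theta=v\cdot x/2$. It reduces the
claims on $e^{-itA_v}$ to the case $v=0$. There they follow from the spectral
theorem, since $\|u\|_\pm=\|(A+\lambda)^{\pm1/2}u\|_2$. Finally
$N_v(u)^2=\|(\D-iv/2)u\|_2^2+\Gamma|q_u|^2$, so \eqref{jump} is the triangle
inequality.
\end{proof}

To return to the frame at rest we need the translations
$\tau_\xi u:=u(\cdot-\xi)$. Define $R:\H_+\to\H_-$ by
$(Ru,w):=\bar q_uq_w/(8\pi)$.

\begin{lemma}\label{translation}
For $u\in\H_+$ one has $\|\tau_\xi u-u\|_-\le C|\xi|\,\|u\|_+$ and, as
$\xi\to0$,
$$
\tau_\xi u-u=iP_\xi u-|\xi|\,Ru+o(|\xi|)\qquad\text{in }\H_-\,.
$$
\end{lemma}

\begin{proof}
For $w\in\H_+$ write $\langle(\tau_\xi-1)u,w\rangle_2$ as
$$
\langle(\tau_\xi-1)u_\lambda,w\rangle_2
+\bar q_u\langle(\tau_\xi-1)\G,w_\lambda\rangle_2
+\bar q_uq_w\langle(\tau_\xi-1)\G,\G\rangle_2\,.
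$$
The maps $\xi\mapsto\tau_\xi u_\lambda\in L^2$ and
$\xi\mapsto\tau_\xi\G\in H^{-1}$ are $C^1$, with derivatives bounded by
$\|\nabla u_\lambda\|_2$ and $\|\G\|_2$. By \eqref{Qv}, the linear parts of the
first two terms add up to $(iP_\xi u,w)$. For the third term use
$$
\langle\tau_\xi\G,\G\rangle_2=(\G*\G)(\xi)=-\partial_\lambda\G(\xi)
=\frac{e^{-\sqrt\lambda\,|\xi|}}{8\pi\sqrt\lambda}\,.
$$
All remainders are uniform in $\|w\|_+\le1$.
\end{proof}

\section{The evolution along an accelerated trajectory}

Given the curve $y$, put $v(t):=\dot y(t)$ and $T_t:=\tau_{-y(t)}$. The unitary
$T_t$ carries $F_{\alpha,y}(t)$ to $F$. Hence it identifies $D(F_y(t))$ with
$\H_+$ and $D(F_y(t))^*$ with $\H_-$. For a curve $\psi(\cdot)$ in $L^2$ we set
\begin{equation}\label{sym}
\frac{d\psi}{dt}(t):=\lim_{h\to0}\frac{\psi(t+h)-\psi(t-h)}{2h}
\qquad\text{in the norm of }D(F_y(t))^*\,.
\end{equation}
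We write $\psi(\cdot)\in C^1(\RE;D(F_y(\cdot))^*)$ if this limit exists for
every $t$ and $t\mapsto T_t\frac{d\psi}{dt}(t)$ is continuous in $\H_-$. A
strongly continuous unitary propagator is a family of unitaries $U_{t,s}$,
jointly strongly continuous in $(t,s)\in\RE^2$, with $U_{s,s}=1$ and
$U_{t,r}U_{r,s}=U_{t,s}$.

\begin{theorem}[\cite{P}, Theorem 3.1]\label{main}
For $y\in C^2(\RE;\RE^3)$ there is exactly one strongly continuous unitary
propagator $U_{t,s}$ on $L^2(\RE^3)$ with the following properties, in which
$\psi\in D(F_y(s))$ is arbitrary and $\psi(t):=U_{t,s}\psi$.
\p 1) $U_{t,s}D(F_y(s))=D(F_y(t))$.
\p 2) $U_{t,s}:D(F_y(s))\to D(F_y(t))$ is continuous for the form norms.
\p 3) The energy $F_{\alpha,y}(t)(\psi(t),\psi(t))$ is continuous in $t$.
\p 4) $\psi(\cdot)\in C^1(\RE;D(F_y(\cdot))^*)$.
\p 5) $\psi(\cdot)$ satisfies \eqref{weak} at every $t$.
\p For $y\in C^3(\RE;\RE^3)$ one has in addition
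\p 6) $U_{t,s}V_{v(s)}D(H_{\alpha,y}(s))=V_{v(t)}D(H_{\alpha,y}(t))$.
\end{theorem}

\begin{proof}
{\it Step 1: piecewise constant velocity.} Put $t_n:=\lfloor nt\rfloor/n$ and
$v_n(t):=v(t_n)$. Let $U^n_{t,s}$ be the unitary propagator which equals
$e^{-i(t-s)A_{v(k/n)}}$ for $s,t\in[k/n,(k+1)/n]$, $k\in\mathbb Z$. Take
$u_0\in\H_+$ and set $u_n(t):=U^n_{t,s}u_0$. By Lemma \ref{boost},
$N_{v_n(t)}(u_n(t))$ is constant between the points $k/n$, and its jumps at
these points are controlled by \eqref{jump}. Therefore
\begin{equation}\label{discrete}
N_{v_n(t)}(u_n(t))\le N_{v_n(s)}(u_0)
+\tfrac12\|u_0\|_2\,\Big|\int_{s_n}^{t_n}|\dot v(r)|\,dr\Big|\,.
\end{equation}
So $\|u_n(t)\|_+$ is bounded uniformly in $n$ and in $s,t\in I$, for any
bounded interval $I$. Away from the two grids, $w:=u_n-u_m$ satisfies
$i\dot w=A_{v_n}w+P_{v_n-v_m}u_m$. Hence Lemma \ref{norm}(a) of the Appendix,
applied between consecutive grid points, gives
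\begin{equation}\label{cauchy}
\|u_n(t)-u_m(t)\|_2^2\le C\sup_I|v_n-v_m|\,,\qquad s,t\in I\,,
\end{equation}
with $C$ depending on $u_0$ and $I$ but not on $n,m$. The right side tends to
$0$ and $\H_+$ is dense. So $U^n_{t,s}$ converges strongly on $L^2$, locally
uniformly in $(t,s)$. The limit $\tilde U_{t,s}$ is isometric and strongly
continuous, and it inherits the composition law. It is therefore a unitary
propagator.

\smallskip
{\it Step 2: the equation in the moving frame.} Let
$u(t):=\tilde U_{t,s}u_0$. Being bounded in $\H_+$, the sequence $u_n(t)$
converges weakly in $\H_+$ to $u(t)$. Pass to the limit in \eqref{discrete},
using \eqref{jump} and weak lower semicontinuity. Then apply the result also
to $\tilde U_{s,t}=\tilde U_{t,s}^{-1}$. This gives
$\tilde U_{t,s}\H_+=\H_+$ and
\begin{equation}\label{energy}
\big|N_{v(t)}(\tilde U_{t,s}u_0)-N_{v(s)}(u_0)\big|
\le\tfrac12\|u_0\|_2\,\Big|\int_s^t|\dot v(r)|\,dr\Big|\,.
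\end{equation}
In particular $\tilde U_{t,s}$ is bounded on $\H_+$, locally uniformly in
$(t,s)$. As $t\to r$, \eqref{energy} with initial time $r$ and \eqref{jump}
give $N_{v(r)}(u(t))\to N_{v(r)}(u(r))$. Also $u(t)\to u(r)$ in $L^2$, hence
weakly in $\H_+$. Weak convergence and convergence of the norms imply strong
convergence, so $u\in C(\RE;\H_+)$. (By the composition law,
$\tilde U_{t,s}$ is then jointly strongly continuous on $\H_+$.)

Now test $u_n(t)=u_0-i\int_s^tA_{v_n(r)}u_n(r)\,dr$ against an element of
$\H_+$ and use dominated convergence. We get
$u(t)=u_0-i\int_s^tA_{v(r)}u(r)\,dr$, and the integrand is continuous in
$\H_-$. Thus
\begin{equation}\label{moving}
u\in\Sol\,,\qquad i\dot u(t)=A_{v(t)}u(t)\,.
\end{equation}

\smallskip
{\it Step 3: points 1)--5) and uniqueness.} Define
$U_{t,s}:=T_t^{-1}\tilde U_{t,s}T_s$. Points 1), 2) and 3) follow from Step 2.

Let $u$ be any curve in $C(\RE;\H_+)$ and $\psi(t):=T_t^{-1}u(t)$. Then
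$T_t\psi(t+h)=\tau_\xi u(t+h)$ with $\xi=y(t+h)-y(t)=hv(t)+o(h)$. So, by
Lemma \ref{translation}, as $h\to0$,
\begin{align}\label{chain}
T_t\,\frac{\psi(t+h)-\psi(t)}h=\ &\frac{u(t+h)-u(t)}h+iP_{v(t)}u(t)\\
&-\operatorname{sgn}(h)\,|v(t)|\,Ru(t)+o(1)\qquad\text{in }\H_-\,.\notag
\end{align}
Averaging over $\pm h$ removes the term with $R$. Hence the derivative
\eqref{sym} exists exactly when $u$ has a symmetric derivative $\dot u(t)$ in
$\H_-$, and then
\begin{equation}\label{frames}
i\,T_t\,\frac{d\psi}{dt}(t)=i\dot u(t)-P_{v(t)}u(t)\,.
\end{equation}
Since \eqref{weak} says that the left side equals $Au(t)$, it is equivalent
to $i\dot u=A_{v(t)}u$. So \eqref{moving} gives 5). It also gives 4),
because $Au(t)$ is continuous in $\H_-$.

Suppose that $U'_{t,s}$ also satisfies 1)--5), and put
$u'(t):=T_tU'_{t,s}\psi$ and $u(t):=T_tU_{t,s}\psi$ for $\psi\in D(F_y(s))$.
The curve $u'$ is continuous in $L^2$, and $\|u'(t)\|_+$ is continuous by 3).
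Hence $u'\in C(\RE;\H_+)$. By \eqref{frames}, $w:=u'-u$ solves
$i\dot w=A_{v(t)}w$ with the symmetric derivative, and $w(s)=0$. Lemma
\ref{norm}(a) gives $w=0$. By density $U'_{t,s}=U_{t,s}$.

\smallskip
{\it Step 4: point 6).} Now $v\in C^2$. The operators $T_t$ and $V_{v(t)}$
commute up to a scalar, so $T_tV_{v(t)}D(H_{\alpha,y}(t))=D(A_{v(t)})$. As $s$
and $t$ can be exchanged, it suffices to show that a solution of
\eqref{moving} with $u(s)\in D(A_{v(s)})$ has $u(t)\in D(A_{v(t)})$. In other
words, we must show that $\dot u(s)\in L^2$ implies $\dot u(t)\in L^2$.

Take a real $\chi\in C_0^\infty(\RE^3)$ equal to $1$ near $0$, and split
$$
\tfrac12\,v(t)\cdot x=\theta_t(x)+\eta_t(x)\,,\qquad
\theta_t(x):=\tfrac12\,\chi(x)\,v(t)\cdot x\,.
$$
The map $t\mapsto e^{-i\theta_t}\in C_b^1$ is $C^1$. So, by
Lemma \ref{leibniz}, $z(t):=e^{-i\theta_t}u(t)$ lies in $\Sol$, and
$\dot z(t)\in L^2$ exactly when $\dot u(t)\in L^2$. By Lemma \ref{boost},
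$$
i\dot z=K(t)z\,,\qquad
K(t):=e^{i\eta_t}Ae^{-i\eta_t}-\tfrac14|v(t)|^2+\dot\theta_t\,.
$$
The form of $K(t)$ is Hermitian. Since $\eta_t$ vanishes on a fixed ball around
$0$, \eqref{gauge} and \eqref{parts} give $K(t)=A+B(t)$ with
$$
B(t)=2i\nabla\eta_t\cdot\nabla+i\Delta\eta_t+|\nabla\eta_t|^2
-\tfrac14|v(t)|^2+\dot\theta_t\,.
$$
This is a polynomial in $v(t)$ and $\dot v(t)$ whose coefficients are bounded
operators from $\H_+$ {\it into $L^2$}. Hence $B(\cdot)$ is locally Lipschitz
in the norm of such operators.

Assume $\dot z(s)\in L^2$. We apply Lemma \ref{norm}(b) twice. First,
$w(r):=z(r)-z(s)$ satisfies
$$
i\dot w=K(r)w+\big[\,i\dot z(s)+(B(r)-B(s))z(s)\,\big]\,.
$$
The bracket is locally bounded in $L^2$, so $\|z(s+h)-z(s)\|_2=O(|h|)$.
Second, $w(r):=z(r+h)-z(r)$ satisfies
$$
i\dot w=K(r+h)w+\big[\,(B(r+h)-B(r))z(r)\,\big]\,.
$$
This bracket is $O(|h|)$ in $L^2$, locally uniformly in $r$, so
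$\|z(t+h)-z(t)\|_2=O(|h|)$. The difference quotients of $z$ at $t$ are thus
bounded in $L^2$, and they converge to $\dot z(t)$ in $\H_-$. Therefore
$\dot z(t)\in L^2$.
\end{proof}

\begin{remark}\label{derivative}
Formula \eqref{frames} is the product rule with
$iT_t\frac{d}{dt}T_t^{-1}=-P_{v(t)}$, which is the value obtained in \cite{P}
by mollification. So 4) and 5) have the same content here as there. By
\eqref{chain}, the right and left derivatives of $\psi(\cdot)$ both exist in
the norm of $D(F_y(t))^*$. Paired with $\phi$, their difference is
$$
-\frac{|v(t)|}{4\pi}\,\bar q_{\psi(t)}\,q_\phi\,.
$$
Thus \eqref{sym} is an ordinary derivative when tested on
$\phi\in H^1(\RE^3)$, and also whenever the velocity or the charge vanishes. It
is not one for $t=s$, $\psi=\phi=\G(\cdot-y(s))$ and $v(s)\ne0$. In view of
uniqueness, no propagator satisfies 1)--5) with the ordinary derivative
unless the centre is at rest.
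\end{remark}

\begin{remark}
The proof needs less than was assumed. Points 1)--5) and uniqueness hold if
$\dot y$ is continuous and locally of bounded variation: replace the
integrals in \eqref{discrete} and \eqref{energy} by the variation of $v$.
Point 6) holds if $y\in C^2$ and $\ddot y$ is locally Lipschitz.
\end{remark}

\section{Appendix: the derivative of the norm}

Here $\dot w(t):=\lim_{h\to0}(w(t+h)-w(t-h))/(2h)$ is the symmetric
derivative. It coincides with the ordinary one whenever the latter exists.

\begin{lemma}\label{norm}
Let $J$ be an open interval and $w\in C(J;\H_+)$. Suppose that at every
$t\in J$ the derivative $\dot w(t)$ exists in $\H_-$ and
$i\dot w(t)=K(t)w(t)+g(t)$, where $K(t):\H_+\to\H_-$ has a Hermitian form and
$g(t)\in\H_-$. Let $s,t\in J$.
\p (a) If $|(g,w)|\le M$ on $J$, then
$\|w(t)\|_2^2\le\|w(s)\|_2^2+2M|t-s|$.
\p (b) If $\|g\|_2\le M$ on $J$, then $\|w(t)\|_2\le\|w(s)\|_2+M|t-s|$.
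\end{lemma}

\begin{proof}
Since
$$
\|w(t+h)\|_2^2-\|w(t-h)\|_2^2
=\operatorname{Re}\big(w(t+h)-w(t-h),\,w(t+h)+w(t-h)\big)\,,
$$
the function $\|w\|_2^2$ has symmetric derivative
$2\operatorname{Re}(\dot w,w)=-2\operatorname{Im}(g,w)$. For (a), apply the
mean value inequality to $\|w\|_2^2$. For (b), apply it to
$(\|w\|_2^2+\epsilon)^{1/2}$ and let $\epsilon\downarrow0$.

We used the classical fact that this inequality holds for symmetric
derivatives of continuous real functions. After adding a linear function, it
amounts to saying that a continuous $\varphi$ with positive symmetric
derivative is nondecreasing. If instead $\varphi(t_1)>c>\varphi(t_2)$ with
$t_1<t_2$, put $t_*:=\inf\{t>t_1:\varphi(t)<c\}$. Then
$\varphi(t_*+h)<c\le\varphi(t_*-h)$ for arbitrarily small $h>0$, a
contradiction.
\end{proof}

\end{document}
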